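\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\title{Local Clustered Choosability of Graphs of\\ Bounded Layered Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Liu and Wood proved that graphs of bounded layered treewidth with no $K_{s,t}$ subgraph can be $(s+2)$-coloured so that every monochromatic component has bounded size. For $s=1$, that is, for graphs of bounded maximum degree, Crouch and Liu later conjectured that the same is true for list colouring. We prove their conjecture. More generally, we prove the list version of the Liu--Wood theorem for every $s$, and show that the list size $s+2$ is best possible. Both results follow from a local theorem. Fix $w$ and $t$, and let $G$ have layered treewidth at most $w$. If every list has size at least $3$, and $|L(v)|\geq j+3$ whenever $v$ is one of $t$ common neighbours of $j$ vertices, then $G$ has an $L$-colouring whose monochromatic components have size bounded in terms of $w$ and $t$.
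\end{abstract}

\section{Introduction}

\subsection{Context and Main Result}

All graphs in this paper are finite and simple, and colourings need not be proper. A \emph{monochromatic component} of a coloured graph is a component of the subgraph induced by one colour class. A colouring has \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices. The aim in clustered colouring is to use as few colours as possible while keeping the clustering bounded; see Wood \cite{survey} for a survey.

In 2014, Esperet and Joret proved that three colours suffice for embedded graphs of bounded degree.

\begin{thm}[Esperet and Joret \cite{EJ}]\label{thm:EJ}
For every surface $\Sigma$ and integer $\Delta$ there exists $c$ such that every graph embeddable in $\Sigma$ with maximum degree at most $\Delta$ has a $3$-colouring with clustering $c$.
\end{thm}

Two colours are not enough, even in the plane: by the Hex Lemma \cite{Gale}, every $2$-colouring of the triangulated $n\times n$ grid has a monochromatic path on at least $n$ vertices.

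Liu and Wood weakened both hypotheses of Theorem \ref{thm:EJ}. They replaced the embedding by a bound on \emph{layered treewidth}, which we define in Subsection \ref{sec:prelim}. This parameter is bounded for graphs on a fixed surface \cite{DMW}, and also for classes that exclude no minor, such as graphs drawn in a fixed surface with boundedly many crossings per edge \cite{DEW}. They replaced the degree bound, which excludes a star $K_{1,t}$, by the exclusion of an arbitrary complete bipartite subgraph.

\begin{thm}[Liu and Wood \cite{LW}]\label{thm:LW}
For all positive integers $s,t,w$ there exists $c$ such that every graph with layered treewidth at most $w$ and no $K_{s,t}$ subgraph has an $(s+2)$-colouring with clustering $c$.
\end{thm}

We are interested in list versions of these theorems. A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colours, and an \emph{$L$-colouring} is a colouring $\phi$ with $\phi(v)\in L(v)$ for every $v$. A graph is \emph{$k$-choosable with clustering $c$} if it has an $L$-colouring with clustering $c$ whenever all lists have size at least $k$.

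Dvo\v{r}\'ak and Norin \cite{DN} proved the list version of Theorem \ref{thm:EJ}, and Crouch and Liu \cite{CL} extended it to graphs of bounded degree that exclude a fixed minor. Their methods do not reach layered treewidth, and Crouch and Liu left this case as a conjecture.

\begin{conj}[Crouch and Liu \cite{CL}]\label{conj:CL}
For all positive integers $w,\Delta$ there exists $c$ such that every graph with layered treewidth at most $w$ and maximum degree at most $\Delta$ is $3$-choosable with clustering $c$.
\end{conj}

They also showed that such a graph on $n$ vertices has at least $2^{n/(3w)}$ ordinary $3$-colourings with bounded clustering, and noted that the list version of this count is open as well.

We prove Conjecture \ref{conj:CL}, its counting version, and the list version of Theorem \ref{thm:LW} together. To do so, we charge each vertex only for the complete bipartite subgraphs to which it belongs.

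\begin{definition}
Let $G$ be a graph, let $v\in V(G)$, and let $t$ be a positive integer. The \emph{$t$-biclique number} $b_t(v)$ is the largest $j\geq 1$ such that $G$ has a $K_{j,t}$ subgraph with $v$ on the side of size $t$. If there is no such $j$, then $b_t(v)=0$. A \emph{local biclique list assignment} with parameter $t$ is a list assignment $L$ with $|L(v)|\geq b_t(v)+3$ for every $v\in V(G)$.
\end{definition}

Note that $b_t(v)$ does not increase on passing to a subgraph that contains $v$. We can now state our main theorem.

\begin{thm}\label{thm:main}
For all positive integers $w,t$ and every real $\varepsilon\in(0,1)$ there exists $c$ with the following property. If $G$ is an $n$-vertex graph with layered treewidth at most $w$, and $L$ is a local biclique list assignment for $G$ with parameter $t$, then $G$ has at least $3^{(1-\varepsilon)n}$ $L$-colourings with clustering $c$.
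\end{thm}

If $G$ has no $K_{s,t}$ subgraph, then $b_t(v)\leq s-1$ for every vertex $v$. This gives the following.

\begin{cor}\label{cor:main}
For all positive integers $s,t,w$ there exists $c$ such that every graph with layered treewidth at most $w$ and no $K_{s,t}$ subgraph is $(s+2)$-choosable with clustering $c$.
\end{cor}

The case $s=1$ and $t=\Delta+1$ is Conjecture \ref{conj:CL}. The list size is best possible for every $s$.

\begin{prop}\label{prop:sharp}
For all positive integers $s,c$ there is a graph with layered treewidth at most $s+1$ and no $K_{s,s+6}$ subgraph that is not $(s+1)$-choosable with clustering $c$.
\end{prop}

Local theorems, in which the required size of a list depends on nearby structure, are well established for proper colouring. Examples include the theorem of Borodin, Kostochka and Woodall \cite{BKW} on edge-colouring bipartite graphs, and the results of Bonamy, Kelly, Nelson and Postle \cite{BKNP} involving local degrees and clique numbers.

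The known proofs of the ordinary version of Conjecture \ref{conj:CL} stop a colour from spreading by forbidding it on a whole layer. As Crouch and Liu point out, this fails for lists. A band of bounded width may contain arbitrarily many colours, so they cannot each have their own layer. Our solution is to order the colours and let each in turn take the nearest barrier still available to it. If a barrier is pushed out to distance $m$, then there is a path of length $m$ along which the colours increase. For a random order, a given sequence of $m$ distinct colours is increasing with probability $1/m!$, while layered treewidth lets us restrict attention to exponentially many sequences.

Several ingredients come from earlier work. The comparison of $1/m!$ with an exponential number of paths is familiar from random greedy algorithms, for example in Nguyen and Onak \cite{NO}. Surrounding well-separated clusters by rings is a standard device in the theory of asymptotic dimension; see \cite{asdim}. Our reduction to bounded degree adapts the light-edge argument of Ossona de Mendez, Oum and Wood \cite{OOW}. The upper bounds use only one external result, Theorem \ref{thm:DEMWW} below. In particular, we obtain a short derivation of Theorem \ref{thm:LW} from its bounded-degree case with polynomial clustering. We make no attempt to optimise $c$.

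\subsection{Preliminaries and Technical Result}\label{sec:prelim}

\begin{definition}
A \emph{tree-decomposition} of a graph $G$ is a family $(B_x : x\in V(T))$ of subsets of $V(G)$, called \emph{bags} and indexed by the nodes of a tree $T$, such that
\begin{itemize}
\item the ends of each edge lie in a common bag, and
\item for each vertex $v$, the nodes whose bags contain $v$ form a non-empty subtree of $T$.
\end{itemize}
A \emph{layering} of $G$ is a partition $(V_i : i\in\mathbb Z)$ of $V(G)$ into possibly empty \emph{layers} such that the ends of each edge lie in the same layer or in consecutive layers. The graph $G$ has \emph{layered treewidth} at most $w$ if it has a tree-decomposition and a layering with $|B_x\cap V_i|\leq w$ for all $x$ and $i$.
\end{definition}

Layered treewidth does not increase on passing to a subgraph. We use the following theorem on ordinary colouring. All that matters to us is that the bound is polynomial in $w$ and $\Delta$.

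\begin{thm}[Dujmovi\'c, Esperet, Morin, Walczak and Wood \cite{DEMWW}]\label{thm:DEMWW}
There is an absolute constant $C$ such that, for all positive integers $w,\Delta$, every graph with layered treewidth at most $w$ and maximum degree at most $\Delta$ has a $3$-colouring with clustering $Cw^3\Delta^2$.
\end{thm}

Let $H$ be a graph. For $U\subseteq V(H)$ and an integer $r\geq0$, let $N_r(U)$ be the set of vertices at distance at most $r$ from $U$ in $H$. If $H$ has maximum degree at most $\Delta$, where $\Delta\geq2$, then
\begin{equation}\label{eq:ball}
|N_r(U)|\leq (1+\Delta+\dots+\Delta^r)\,|U|\leq \Delta^{r+1}|U|.
\end{equation}
For a list assignment $L$ and a colour $\alpha$, let $H(L,\alpha)$ be the subgraph of $H$ induced by the vertices whose lists contain $\alpha$.

We deduce Theorem \ref{thm:main} from a technical result about graphs of bounded degree. It says that after two colours are removed from a small fraction of the lists, \emph{every} colouring from the remaining lists has bounded clustering. This leaves us free to use the remaining colours for the edges at vertices of large degree.

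\begin{thm}\label{thm:tech}
For all positive integers $w,\Delta,k$ and every real $\varepsilon>0$ there exists $c$ with the following property. Let $H$ be a graph with layered treewidth at most $w$ and maximum degree at most $\Delta$, and let $L$ be a list assignment for $H$ whose lists have size at most $k$. Then there is a list assignment $L'$ such that
\begin{enumerate}[(i)]
\item $L'(v)\subseteq L(v)$ and $|L'(v)|\geq |L(v)|-2$ for every $v\in V(H)$,
\item $L'(v)=L(v)$ for all but at most $\varepsilon|V(H)|$ vertices $v$, and
\item for every colour $\alpha$, every component of $H(L',\alpha)$ has at most $c$ vertices.
\end{enumerate}
\end{thm}

Theorem \ref{thm:tech} with $k=3$ already implies Conjecture \ref{conj:CL}.

\subsection{Outline of Paper}

Section \ref{sec:lemmas} contains the lemmas that we need. In Section \ref{sec:proof} we combine them to prove Theorems \ref{thm:tech} and \ref{thm:main}, and then give the construction for Proposition \ref{prop:sharp}.

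\section{Clusters, Barriers and Light Edges}\label{sec:lemmas}

\subsection{Section Overview}

The three parts of this section are independent. Lemma \ref{lem:clusters} partitions a graph of bounded degree and bounded layered treewidth into three families of well-separated clusters, whose size is at most exponential in the separation. Lemma \ref{lem:barrier} shows how to confine every colour near a given cluster while removing at most one colour from each list. These two lemmas yield Theorem \ref{thm:tech}. Lemmas \ref{lem:light} and \ref{lem:split} split a graph of bounded layered treewidth into a subgraph of bounded degree and a subgraph that can be coloured greedily.

\subsection{The Cluster Lemma}

\begin{lemma}\label{lem:clusters}
Let $w,r\geq1$ and $\Delta\geq2$ be integers, and let $H$ be a graph with layered treewidth at most $w$ and maximum degree at most $\Delta$. Then $V(H)$ can be partitioned into sets, called \emph{clusters}, each with a label in $\{1,2,3\}$, such that
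\begin{enumerate}[(i)]
\item every cluster has at most $27Cr^3w^3\Delta^{5(r+1)}$ vertices, and
\item distinct clusters with the same label are at distance greater than $r$ in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H^r$ be the graph on $V(H)$ in which distinct vertices are adjacent if their distance in $H$ is at most $r$. By \eqref{eq:ball}, $H^r$ has maximum degree at most $\Delta^{r+1}$. We now bound its layered treewidth.

Let $(B_x : x\in V(T))$ and $(V_i: i\in\mathbb Z)$ witness that $H$ has layered treewidth at most $w$. Define
\[
B'_x=N_r(B_x)\qquad\text{and}\qquad W_i=V_{ir}\cup V_{ir+1}\cup\dots\cup V_{ir+r-1}.
\]
The ends of an edge of $H^r$ lie in layers of $H$ whose indices differ by at most $r$, so $(W_i: i\in\mathbb Z)$ is a layering of $H^r$. If $uv\in E(H^r)$ and $u\in B_x$, then $u,v\in B'_x$. A vertex $v$ lies in $B'_x$ exactly when $B_x$ meets $N_r(\{v\})$. This set induces a connected subgraph of $H$, so the nodes $x$ in question form a non-empty subtree of $T$. Thus $(B'_x: x\in V(T))$ is a tree-decomposition of $H^r$.

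Every vertex of $B'_x\cap W_i$ is within distance $r$ in $H$ of the set $B_x\cap(W_{i-1}\cup W_i\cup W_{i+1})$, which has at most $3rw$ elements. By \eqref{eq:ball}, it follows that $H^r$ has layered treewidth at most $3rw\Delta^{r+1}$.

By Theorem \ref{thm:DEMWW}, $H^r$ has a $3$-colouring with clustering $C(3rw\Delta^{r+1})^3\Delta^{2(r+1)}$. Take the vertex sets of its monochromatic components as clusters, labelled by their colours. Then (i) holds, and (ii) holds because no edge of $H^r$ joins two clusters with the same label.
\end{proof}

We will need only the number of vertices in a cluster, and not its diameter. This matters, since one cannot in general bound the diameter linearly in $r$: graphs of bounded layered treewidth have unbounded Assouad--Nagata dimension \cite{asdim}.

\subsection{The Barrier Lemma}

The next lemma is the heart of the paper. It holds in every graph of bounded degree, and its hypothesis does not involve the total number of colours.

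\begin{lemma}\label{lem:barrier}
Let $\Delta,k,m$ be positive integers. Let $H$ be a graph with maximum degree at most $\Delta$, let $L$ be a list assignment for $H$ whose lists have size at most $k$, and let $U\subseteq V(H)$ satisfy
\[
|U|\,(k\Delta)^m<m!\,.
\]
Then there is a set $X\subseteq N_{m-1}(U)\setminus U$ and a colour $\psi(v)\in L(v)$ for each $v\in X$ with the following property. For every colour $\alpha$, every component of $H(L,\alpha)-\psi^{-1}(\alpha)$ that meets $U$ is contained in $N_{m-1}(U)$.
\end{lemma}

\begin{proof}
Given a linear order $<$ on the colours that appear in the lists, call a path $v_0v_1\dots v_i$ in $H$ \emph{ascending} if $v_0\in U$ and there are colours $\alpha_1<\alpha_2<\dots<\alpha_i$ with $\alpha_h\in L(v_h)$ for $1\leq h\leq i$.

\begin{claim}\label{cl:order}
There is an order for which every ascending path has length at most $m-1$.
\end{claim}

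\begin{proof}
There are at most $|U|\Delta^m$ paths $v_0v_1\dots v_m$ with $v_0\in U$. For each of them, there are at most $k^m$ sequences of distinct colours $\alpha_1,\dots,\alpha_m$ with $\alpha_h\in L(v_h)$. In a uniformly random order, each such sequence is increasing with probability $1/m!$. The expected number of increasing sequences is therefore at most $|U|(k\Delta)^m/m!<1$, so some order has no ascending path of length $m$. An initial segment of an ascending path is ascending, so this order has no longer ascending path either.
\end{proof}

Fix such an order. We process the colours from smallest to largest, and \emph{mark} some vertices outside $U$ as we go. No vertex is marked twice. When we reach the colour $\alpha$, let $X_\alpha$ be the set of vertices marked so far, and let $T_\alpha$ be the set of vertices that can be reached from $U$ by a path in $H(L,\alpha)$ all of whose vertices lie in $U\cup X_\alpha$. We allow paths of length zero, so $T_\alpha$ contains every vertex of $U$ whose list contains $\alpha$.

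Now consider each vertex $v$ of $H(L,\alpha)$ that is not in $T_\alpha$ but has a neighbour in $T_\alpha$. By the definition of $T_\alpha$, we have $v\notin U\cup X_\alpha$. Mark $v$, and set $\psi(v)=\alpha$.

Let $X$ be the set of vertices that are marked once all colours have been processed.

\begin{claim}\label{cl:near}
$X\subseteq N_{m-1}(U)\setminus U$.
\end{claim}

\begin{proof}
Let $v\in X$ and $\alpha=\psi(v)$. Then $v\notin U$, and $v$ has a neighbour in $T_\alpha\subseteq U\cup X_\alpha$. This neighbour either lies in $U$ or is marked with a colour smaller than $\alpha$. Repeating this step, we obtain a path from $v$ to $U$ along which the marks strictly decrease. Its reverse is ascending, so it has length at most $m-1$ by Claim \ref{cl:order}.
\end{proof}

Finally, fix a colour $\alpha$. In $H(L,\alpha)$, every vertex outside $T_\alpha$ with a neighbour in $T_\alpha$ belongs to $\psi^{-1}(\alpha)$. Hence a path in $H(L,\alpha)-\psi^{-1}(\alpha)$ that starts in $U$ never leaves $T_\alpha$. Since $T_\alpha\subseteq U\cup X\subseteq N_{m-1}(U)$ by Claim \ref{cl:near}, the lemma follows.
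\end{proof}

\subsection{Light Edge Lemmas}

Throughout this subsection, $w$ and $t$ are positive integers and
\begin{equation}\label{eq:ell}
\ell=6w\,(1+3w+2^{5w}t).
\end{equation}
An edge is \emph{light} if both of its ends have degree at most $\ell$. The following is a local form, for layered treewidth, of a result of Ossona de Mendez, Oum and Wood \cite{OOW}.

\begin{lemma}\label{lem:light}
Every graph $G$ with at least one vertex and layered treewidth at most $w$ has a light edge or a vertex $v$ with $\deg(v)\leq\min\{\ell,b_t(v)\}$.
\end{lemma}

\begin{proof}
Suppose that $G$ has neither. In particular, $G$ has no isolated vertex. Let $n=|V(G)|$, and let $(B_x: x\in V(T))$ and $(V_i: i\in\mathbb Z)$ witness that $G$ has layered treewidth at most $w$. Root $T$ at any node. For $v\in V(G)$, let $x(v)$ be the node nearest the root whose bag contains $v$. Order $V(G)$ by non-decreasing depth of $x(v)$. Then
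\begin{equation}\label{eq:bag}
\text{if $u$ precedes $v$ and some bag contains both, then } u\in B_{x(v)}.
\end{equation}
Indeed, if $u,v\in B_y$, then $x(u)$ and $x(v)$ both lie on the path from the root to $y$. So $x(v)$ lies on the path from $x(u)$ to $y$, and every bag on that path contains $u$.

By \eqref{eq:bag}, the earlier neighbours of a vertex $v$ lie in $B_{x(v)}$. They also lie in three consecutive layers, so there are at most $3w$ of them. Hence $|E(G)|\leq 3wn$.

Let $Z$ be the set of vertices of degree greater than $\ell$, and let $A=V(G)\setminus Z$. Since $G$ has no light edge and no isolated vertex, the neighbourhood of each vertex in $A$ is a non-empty subset of $Z$. In particular, $Z\neq\emptyset$. Let $A'$ be the set of vertices in $A$ that come after all of their neighbours. Every vertex of $A\setminus A'$ is an earlier neighbour of a vertex in $Z$, so $|A\setminus A'|\leq 3w|Z|$.

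For $z\in Z$, say with $z\in V_i$, define $S_z=B_{x(z)}\cap(V_{i-2}\cup\dots\cup V_{i+2})$. Then $z\in S_z$ and $|S_z|\leq5w$. Let $a\in A'$, and let $z$ be the last neighbour of $a$. By \eqref{eq:bag}, all neighbours of $a$ lie in the bag $B_{x(a)}$. Applying \eqref{eq:bag} again, they all lie in $B_{x(z)}$. They are also within distance two of $z$, so they all lie in $S_z$.

The vertices of $A'$ therefore have at most $2^{5w}|Z|$ distinct neighbourhoods. If $t$ vertices of $A'$ had the same neighbourhood, then each such vertex $a$ would satisfy $\deg(a)\leq b_t(a)$ as well as $\deg(a)\leq \ell$, contrary to our assumption. Thus $|A'|\leq 2^{5w}t|Z|$, and so $n\leq(1+3w+2^{5w}t)|Z|$. By \eqref{eq:ell},
\[
\ell|Z|<2|E(G)|\leq 6wn\leq \ell|Z|,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
Let $G$ be a graph with layered treewidth at most $w$. Then $G$ has a spanning subgraph $H$ with maximum degree at most $\ell$, and an ordering of $V(G)$ in which every vertex $v$ has at most $\min\{\ell,b_t(v)\}$ earlier neighbours in $G-E(H)$. Here $b_t$ is computed in $G$.
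\end{lemma}

\begin{proof}
Starting with $G$, repeat the following step until no vertex remains. If the current graph has a light edge, delete that edge and put it in $H$. Otherwise, use Lemma \ref{lem:light} to delete a vertex $v$ whose current degree is at most $\min\{\ell,b_t(v)\}$. We may compute $b_t(v)$ in $G$, since its value in the current graph is no larger.

Let $v$ be a vertex incident with an edge of $H$. Just before the first such edge is deleted, all edges of $H$ at $v$ are still present and $v$ has degree at most $\ell$. So $H$ has maximum degree at most $\ell$.

Order the vertices in the reverse of the order in which they were deleted. The earlier neighbours of $v$ in $G-E(H)$ are exactly its neighbours at the moment of its deletion, and there are at most $\min\{\ell,b_t(v)\}$ of these.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

To prove Theorem \ref{thm:tech}, we build a barrier in a ring around each cluster. Rings around clusters with the same label are disjoint, and a vertex lies in no ring belonging to its own label. This is why at most two colours are removed from each list. Choosing among several radii ensures that most lists are untouched.

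\subsection{The Technical Theorem}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
We may assume that $\Delta\geq2$. Let $J=\lceil 2/\varepsilon\rceil$. For a positive integer $m$, define
\[
r=2Jm\qquad\text{and}\qquad c=27Cr^3w^3\Delta^{6(r+1)}.
\]
With $w,\Delta,k,J$ fixed, $c\,(k\Delta)^m$ grows at most exponentially in $m$. We may therefore fix $m$, depending only on $w,\Delta,k,\varepsilon$, such that
\begin{equation}\label{eq:m}
c\,(k\Delta)^m<m!\,.
\end{equation}

Let $H$ and $L$ be as in the statement, and let $n=|V(H)|$. Apply Lemma \ref{lem:clusters} to $H$ with this value of $r$. By \eqref{eq:ball}, every cluster $U$ satisfies
\begin{equation}\label{eq:size}
|N_r(U)|\leq c.
\end{equation}
Let $U$ be a cluster and let $j\in\{0,1,\dots,J-1\}$. By \eqref{eq:m} and \eqref{eq:size}, we can apply Lemma \ref{lem:barrier} to the set $N_{jm}(U)$, using the original list assignment $L$. Let $X_{U,j}$ and $\psi_{U,j}$ be the resulting set and colours. Then
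\begin{equation}\label{eq:ring}
jm<\dist(v,U)<(j+1)m\qquad\text{for every } v\in X_{U,j}.
\end{equation}

\begin{claim}\label{cl:two}
Every vertex $v$ belongs to $X_{U,j}$ for at most two pairs $(U,j)$.
\end{claim}

\begin{proof}
If $v\in X_{U,j}$, then by \eqref{eq:ring} we have $v\notin U$ and $\dist(v,U)<Jm=r/2$, and $j$ is determined by $v$ and $U$. By Lemma \ref{lem:clusters}(ii), at most one cluster of each label is within distance $r/2$ of $v$. For one of the three labels, this is the cluster that contains $v$, which contributes no pair.
\end{proof}

By Claim \ref{cl:two}, the sum of $|X_{U,j}|$ over all pairs $(U,j)$ is at most $2n$. So we can fix $j$ such that
\[
\sum_U|X_{U,j}|\leq \frac{2n}{J}\leq\varepsilon n.
\]
For every cluster $U$ and every $v\in X_{U,j}$, remove the colour $\psi_{U,j}(v)$ from the list of $v$. Let $L'$ be the resulting list assignment. Claim \ref{cl:two} gives (i), and the choice of $j$ gives (ii).

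For (iii), let $\alpha$ be a colour and let $K$ be a component of $H(L',\alpha)$. Choose a cluster $U$ that meets $K$. Then $K$ is a connected subgraph of $H(L,\alpha)-\psi_{U,j}^{-1}(\alpha)$ that meets $N_{jm}(U)$. By Lemma \ref{lem:barrier}, we have $V(K)\subseteq N_{jm+m-1}(U)\subseteq N_r(U)$. Hence $|V(K)|\leq c$ by \eqref{eq:size}.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be given by \eqref{eq:ell}. Let $c$ be the constant from Theorem \ref{thm:tech} for the parameters $w$, $\Delta=\ell$, $k=\ell+3$ and $\varepsilon$.

Let $G$ and $L$ be as in the statement. Take a spanning subgraph $H$ and an ordering of $V(G)$ as in Lemma \ref{lem:split}, and let $D=G-E(H)$. Let $a(v)$ be the number of earlier neighbours of $v$ in $D$, so that $a(v)\leq\min\{\ell,b_t(v)\}$. After discarding colours, we may assume that $|L(v)|=a(v)+3\leq \ell+3$ for every vertex $v$.

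Since $H$ has layered treewidth at most $w$ and maximum degree at most $\ell$, Theorem \ref{thm:tech} applies to $H$ and $L$. Let $L'$ be the list assignment it provides. Colour the vertices in order, giving each vertex $v$ a colour from $L'(v)$ that is not used on any earlier neighbour of $v$ in $D$.

Whatever choices were made before, there are at least $|L'(v)|-a(v)$ choices for $v$. This number is always at least $1$ by Theorem \ref{thm:tech}(i), and it equals $3$ for at least $(1-\varepsilon)n$ vertices by Theorem \ref{thm:tech}(ii). We therefore obtain at least $3^{(1-\varepsilon)n}$ distinct $L$-colourings of $G$.

In each of these colourings, no edge of $D$ is monochromatic. A monochromatic component of colour $\alpha$ is thus a connected subgraph of $H(L',\alpha)$. By Theorem \ref{thm:tech}(iii), it has at most $c$ vertices.
\end{proof}

\subsection{Sharpness}

Our construction attaches $s-1$ vertices to each row of a Hex board, and repeats the board for every way of colouring these vertices.

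\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $n=c+1$. Let $\Gamma$ be the graph on $\{1,\dots,n\}^2$ in which $(i,j)$ is adjacent to each of $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ that exists. We say that $(i,j)$ lies in row $i$ and column $j$. By the Hex Lemma \cite{Gale}, every $2$-colouring of $\Gamma$ has a monochromatic path on at least $n$ vertices.

Let $A_1,\dots,A_n$ be disjoint sets of $s-1$ new vertices each, and let $A$ be their union. Give the vertices of $A$ pairwise disjoint lists of size $s+1$, none containing the colour $1$ or $2$. For each colouring $f$ of $A$ from these lists, add $c|A|+1$ disjoint copies of $\Gamma$. In each of these copies, join every vertex of row $i$ to every vertex of $A_i$, and give it the list $\{1,2\}\cup f(A_i)$. Let $G$ and $L$ be the resulting graph and list assignment. Every list has size $s+1$.

Let the $i$th layer consist of $A_i$ and row $i$ of every copy. Going through the copies one at a time, take for each $j\in\{1,\dots,n-1\}$ a bag consisting of $A$ and columns $j$ and $j+1$ of the current copy. In this order, the bags form a tree-decomposition indexed by a path, and each bag has $s+1$ vertices in each non-empty layer. So $G$ has layered treewidth at most $s+1$.

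Vertices outside $A$ have degree at most $s+5$. In a $K_{s,s+6}$ subgraph, the side of size $s$ would therefore lie in $A$, and so would meet two different sets $A_i$. Vertices in different sets $A_i$ have no common neighbour, so $G$ has no such subgraph.

Suppose that $\phi$ is an $L$-colouring of $G$ with clustering $c$, and let $f$ be its restriction to $A$. Each vertex of $A$ has fewer than $c$ neighbours of its own colour. Hence, in one of the $c|A|+1$ copies added for $f$, no vertex has the same colour as a neighbour in $A$. This copy is coloured using only $1$ and $2$, so it contains a monochromatic path on at least $c+1$ vertices, a contradiction.
\end{proof}

\end{document}
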